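\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}
\newcommand{\ubl}{\overline{u}_l}
\newcommand{\ubr}{\overline{u}_r}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\title[Riemann solutions under two periodic perturbations]{A short proof of the stability of Riemann solutions under two different periodic perturbations for 1-d scalar convex conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L03, 35L65, 35L67}
\keywords{conservation laws, shock waves, rarefaction waves, periodic perturbations, Lax--Oleinik formula}

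\begin{abstract}
We study a scalar convex conservation law whose bounded initial data agree with one periodic function far to the left and with another far to the right. Q.~Yuan and Y.~Yuan proved that the entropy solution converges to a shifted shock at the rate $t^{-1}$, or to a rarefaction wave or a constant at the rate $t^{-1/2}$. We give a short proof of these results in full, including the finite-time formation of a single separating shock and the formula for its shift. The proof rests on one elementary inequality for the minimizers in the Lax--Oleinik formula, and it yields explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the large time behavior of the entropy solution of
\begin{align}
\p_t u+\p_x f(u)&=0, \quad x\in\R,\ t>0, \label{equ}\\
u(x,0)&=u_0(x), \quad x\in\R, \label{ic}
\end{align}
where $f\in C^2(\R)$, $f''>0$ and $u_0\in L^\infty(\R)$. This solution exists, is unique, and is bounded by $\|u_0\|_{L^\infty}$; see \cite{Ol,Da}. If $u_0$ equals a constant $\ubl$ on $x<0$ and a constant $\ubr$ on $x>0$, it is one of the three Riemann solutions:
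\begin{itemize}
\item[(1)] for $\ubl>\ubr$, the shock joining $\ubl$ to $\ubr$ along $x=st$, with $s=\frac{f(\ubl)-f(\ubr)}{\ubl-\ubr}$;
\item[(2)] for $\ubl<\ubr$, the rarefaction wave
\begin{equation}\label{uR}
u^R(x,t)=\begin{cases}
\ubl, & x\le f'(\ubl)t,\\
(f')^{-1}(x/t), & f'(\ubl)t<x<f'(\ubr)t,\\
\ubr, & x\ge f'(\ubr)t;
\end{cases}
\end{equation}
\item[(3)] for $\ubl=\ubr$, the constant $\ubl$, which is also given by \eqref{uR}.
\end{itemize}

The stability of these waves under localized perturbations goes back to Hopf \cite{Ho}, Lax \cite{La} and Liu \cite{Li}, and the $t^{-1}$ decay of periodic solutions to Lax \cite{La} and Glimm--Lax \cite{GL}; see also Dafermos \cite{Da95}. Xin--Yuan--Yuan \cite{XYY} added one periodic function to the Riemann data on the whole line. Yuan--Yuan \cite{YY} then treated
\begin{equation}\label{data}
u_0(x)=\begin{cases}
\ubl+w_{0l}(x), & x<-N,\\
\ubr+w_{0r}(x), & x>N,
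\end{cases}
\end{equation}
where $N>0$, $u_0$ is an arbitrary bounded function on $[-N,N]$, and $w_{0l},w_{0r}\in L^\infty(\R)$ have periods $p_l,p_r>0$ and satisfy
\begin{equation}\label{mean}
\int_0^{p_l}w_{0l}(y)\,dy=\int_0^{p_r}w_{0r}(y)\,dy=0.
\end{equation}
Convergence rates for wider classes of data have been obtained by Petrosyan \cite{Pe}, for data with one-sided mean values, and by Cao--Chen--Yang \cite{CCY}, who allow degenerate convexity and base their results on a variational formula and a general theory of invariants and divides.

The proof in \cite{YY} uses generalized characteristics. A comparison theorem confines the non-periodic part of the solution between two curves. For a shock, these curves are shown to meet by differential inequalities in several cases, and the shift is found by integrating between divides. In the other two cases the curves are controlled by two time invariants.

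We replace all of these steps by one observation. If the Lax--Oleinik formula carries the value $v$ from the point $(y,0)$ to the point $(x,t)$, then
\begin{equation}\label{intro-key}
\int_y^{y+h}\big(u_0(\eta)-v\big)\,d\eta\ \ge\ -\frac{h^2}{2\alpha t}\qquad\text{for all }h\in\R,
\end{equation}
where $\alpha$ is a lower bound for $f''$. We use this inequality three times.
\begin{itemize}
\item[i)] Taking $h$ to be plus or minus a period gives the decay of periodic solutions.
\item[ii)] When $\ubl>\ubr$, adding the inequalities for $h$ and $-h$ eliminates $v$ and shows that $|y|$ grows linearly in $t$. After a finite time, a primitive of $u$ is therefore the minimum of primitives of the two periodic solutions, and the shock is the curve where these two are equal.
\item[iii)] When $\ubl\le\ubr$, taking $h=\alpha t\,(v-u^R(x,t))$ gives the rate $t^{-1/2}$.
\end{itemize}

The tools are classical. Deducing decay from the minimization formula is due to Hopf and Lax (see also \cite[Chapter 11]{Da}), and the fact that this formula commutes with minima is standard. Inequality \eqref{intro-key} expresses the usual semiconcavity estimate \cite[\S3.3]{Ev} at the initial point, and it is a finite-time form of Dafermos's criterion for a divide \cite{Da95}. The closest earlier argument is in \cite[Section 6]{XYY}, where Hopf's formula is used to glue two periodic solutions in the case of Burgers' equation with $w_{0l}=w_{0r}$ and no localized perturbation. The theorems below belong to \cite{YY}. Our contribution is the proof, in particular step ii) and the reduction of all three cases to \eqref{intro-key}. Apart from the basic theory recalled above, the only result we quote is the Lax--Oleinik formula.

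Section 2 states the theorems. Section 3 proves \eqref{intro-key} and the periodic estimates. Shocks are treated in Section 4, and rarefaction waves and constants in Section 5.

\section{Main results}

Throughout, $u$ is the entropy solution of \eqref{equ}, \eqref{ic} with data satisfying \eqref{data} and \eqref{mean}. We write $u_l$ and $u_r$ for the entropy solutions with the periodic data $\ubl+w_{0l}$ and $\ubr+w_{0r}$. Identities and bounds for solutions are meant for each fixed $t$ and almost every $x$. They then pass to the one-sided limits in $x$, which exist everywhere for $t>0$. Constants $C$ do not depend on $t$.

\begin{Thm}\label{Thm-shock}
Let $\ubl>\ubr$. There are a time $T_S>0$ and a unique Lipschitz function $X$ on $[T_S,\infty)$ such that, for $t\ge T_S$,
\begin{equation}\label{glue}
u(x,t)=\begin{cases}
u_l(x,t), & x<X(t),\\
u_r(x,t), & x>X(t).
\end{cases}
\end{equation}
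If we set $X(t)=X(T_S)$ for $t<T_S$, then for all $t>0$,
\begin{equation}\label{rate}
\sup_{x<X(t)}|u(x,t)-\ubl|+\sup_{x>X(t)}|u(x,t)-\ubr|+|X(t)-st-X_\infty|\le\frac Ct,
\end{equation}
where
\begin{equation}\label{shift}
\begin{aligned}
(\ubl-\ubr)X_\infty={}&\int_{-\infty}^0(u_0-\ubl-w_{0l})\,dy+\int_0^{\infty}(u_0-\ubr-w_{0r})\,dy\\
&-\min_{x\in\R}\int_0^xw_{0l}\,dy+\min_{x\in\R}\int_0^xw_{0r}\,dy.
\end{aligned}
\end{equation}
\end{Thm}

\begin{Thm}\label{Thm-rare}
If $\ubl<\ubr$, then $\sup_{x\in\R}|u(x,t)-u^R(x,t)|\le C/\sqrt t$ for all $t>0$.
\end{Thm}

\begin{Thm}\label{Thm-const}
If $\ubl=\ubr$, then $\sup_{x\in\R}|u(x,t)-\ubl|\le C/\sqrt t$ for all $t>0$.
\end{Thm}

These are Theorems 2.1--2.3 of \cite{YY}, under the same hypotheses. Explicit values for $T_S$ and for the decay constants appear in \eqref{per-1}, \eqref{TS}, \eqref{X-bound} and \eqref{rare-bound}.

\section{Preliminaries}

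Let $M=\|u_0\|_{L^\infty}$. By periodicity, $\ubl+w_{0l}$ and $\ubr+w_{0r}$ are also bounded by $M$. Hence $u$, $u_l$, $u_r$, $\ubl$ and $\ubr$ take values in $[-M,M]$, and nothing in the theorems changes if $f$ is modified outside this interval. We continue $f$ from $[-M,M]$ as a $C^2$ function with $f''$ constant on each side, so that
\[
f''\ge\alpha:=\min_{[-M,M]}f''>0\quad\text{on }\R.
\]
Then $f'$ is a bijection of $\R$, and the Legendre transform $L(q)=\max_{w\in\R}\{qw-f(w)\}$ is finite and superlinear. For a Lipschitz function $\Psi$ on $\R$ and $t>0$, put
\begin{equation}\label{HL}
S_t\Psi(x)=\min_{y\in\R}\Big\{\Psi(y)+tL\Big(\frac{x-y}{t}\Big)\Big\}.
\end{equation}
We call $(y,v)$ a \emph{minimizing pair} for $\Psi$ at $(x,t)$ if $y$ attains this minimum and $x=y+tf'(v)$. Such a pair always exists.

\begin{Lem}[Lax--Oleinik formula; \cite{La}, {\cite[\S\S3.3--3.4]{Ev}}]\label{Lem-LO}
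The function $(x,t)\mapsto S_t\Psi(x)$ is Lipschitz on $\R\times(0,\infty)$, and $\p_xS_t\Psi$ is the entropy solution of \eqref{equ} with initial data $\Psi'$. For each $t>0$ and almost every $x$, the minimizing pair $(y,v)$ at $(x,t)$ is unique and $\p_xS_t\Psi(x)=v$.
\end{Lem}

The next lemma contains \eqref{intro-key}.

\begin{Lem}\label{Lem-key}
For all $\xi,v\in\R$ and $t>0$,
\begin{equation}\label{L}
0\le tL(\xi/t)-v\xi+tf(v)\le\frac{(\xi-tf'(v))^2}{2\alpha t}.
\end{equation}
Consequently, every minimizing pair $(y,v)$ for $\Psi$ at $(x,t)$ satisfies
\begin{equation}\label{key}
\Psi(y+h)-\Psi(y)\ge vh-\frac{h^2}{2\alpha t}\qquad\text{for all }h\in\R.
\end{equation}
\end{Lem}

\begin{proof}
The lower bound in \eqref{L} follows from the definition of $L$. For the upper bound, Taylor's formula gives, for every $w$,
\[
w\xi-tf(w)-v\xi+tf(v)\le(\xi-tf'(v))(w-v)-\frac{\alpha t}{2}(w-v)^2\le\frac{(\xi-tf'(v))^2}{2\alpha t},
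\]
and we maximize over $w$. Now let $(y,v)$ be a minimizing pair. Compare $y$ with $y+h$ in \eqref{HL}, and apply \eqref{L} with $\xi=x-y=tf'(v)$ and with $\xi=tf'(v)-h$:
\[
\Psi(y+h)-\Psi(y)\ge tL\Big(\frac{x-y}{t}\Big)-tL\Big(\frac{x-y-h}{t}\Big)\ge vh-\frac{h^2}{2\alpha t}.\qedhere
\]
\end{proof}

\begin{Lem}\label{Lem-per}
Suppose that $\Psi(y)-\ub y$ is Lipschitz and $p$-periodic, with minimum value $m$. Then for all $t>0$,
\begin{gather}
|\p_xS_t\Psi(x)-\ub|\le\frac{p}{2\alpha t},\label{per-1}\\
0\le S_t\Psi(x)-\big(\ub x-f(\ub)t+m\big)\le\frac{p^2}{8\alpha t}.\label{per-2}
\end{gather}
\end{Lem}

\begin{proof}
For $h=\pm p$, inequality \eqref{key} reads $\pm(v-\ub)\le p/(2\alpha t)$, which gives \eqref{per-1}. Next, by \eqref{L} with $v=\ub$ and $\xi=x-y$, the expression minimized in \eqref{HL} equals
\[
\ub x-f(\ub)t+\big(\Psi(y)-\ub y\big)+e(y),\qquad 0\le e(y)\le\frac{(x-tf'(\ub)-y)^2}{2\alpha t}.
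\]
This gives the lower bound in \eqref{per-2}. For the upper bound, take a minimum point $y$ of $\Psi(y)-\ub y$ within distance $p/2$ of $x-tf'(\ub)$.
\end{proof}

Finally, we fix primitives of the three initial data:
\begin{equation}\label{prim}
\begin{aligned}
\Phi(y)&=\int_0^yu_0\,d\eta,\\
\Phi_l(y)&=\ubl y+\int_0^yw_{0l}\,d\eta-\int_{-\infty}^0(u_0-\ubl-w_{0l})\,d\eta,\\
\Phi_r(y)&=\ubr y+\int_0^yw_{0r}\,d\eta+\int_0^{\infty}(u_0-\ubr-w_{0r})\,d\eta.
\end{aligned}
\end{equation}
By Lemma \ref{Lem-LO}, $u=\p_xS_t\Phi$, $u_l=\p_xS_t\Phi_l$ and $u_r=\p_xS_t\Phi_r$. The constants in \eqref{prim} are chosen so that
\begin{equation}\label{match}
\Phi=\Phi_l\ \text{ on }(-\infty,-N],\qquad \Phi=\Phi_r\ \text{ on }[N,\infty).
\end{equation}
Let $\Pb$ be the primitive of the Riemann data, that is, $\Pb(y)=\ubl y$ for $y\le0$ and $\Pb(y)=\ubr y$ for $y\ge0$. By \eqref{mean}, the functions $\Phi_l(y)-\ubl y$ and $\Phi_r(y)-\ubr y$ are periodic. Together with \eqref{match}, this gives a constant $B$ such that for all $y\in\R$,
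\begin{equation}\label{B}
|\Phi_l(y)-\ubl y|\le B,\qquad|\Phi_r(y)-\ubr y|\le B,\qquad|\Phi(y)-\Pb(y)|\le B.
\end{equation}

\section{Stability of shock waves}

In this section $\delta:=\ubl-\ubr>0$, so that
\[
\Pb(y)=\min\{\ubl y,\ubr y\}=\tfrac12(\ubl+\ubr)y-\tfrac12\delta|y|.
\]

\begin{Lem}\label{Lem-min}
For $t\ge T_1:=\dfrac{4}{\alpha\delta}\Big(N+\dfrac{6B}{\delta}\Big)$, we have $S_t\Phi=\min\{S_t\Phi_l,S_t\Phi_r\}$ on $\R$.
\end{Lem}

\begin{proof}
Put $\Phi_*=\min\{\Phi_l,\Phi_r\}$ and $R=N+2B/\delta$. By \eqref{B}, $|\Phi_l(y)-\Phi_r(y)-\delta y|\le2B$, so \eqref{match} shows that $\Phi_*=\Phi$ on $\{|y|\ge R\}$. Also by \eqref{B}, both $\Phi$ and $\Phi_*$ differ from $\Pb$ by at most $B$.

Let $\Psi$ be either $\Phi$ or $\Phi_*$, and let $(y,v)$ be a minimizing pair for $\Psi$ at $(x,t)$. Adding \eqref{key} for $h$ and for $-h$ gives
\begin{align*}
-\frac{h^2}{\alpha t}&\le\Psi(y+h)+\Psi(y-h)-2\Psi(y)\\
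&\le\ubr(y+h)+\ubl(y-h)-2\Pb(y)+4B=\delta|y|-\delta h+4B.
\end{align*}
With $h=\alpha\delta t/2$, this becomes
\[
|y|\ge\frac{\alpha\delta t}{4}-\frac{4B}{\delta},
\]
and the right side is at least $R$ when $t\ge T_1$. For such $t$, the minima defining $S_t\Phi(x)$ and $S_t\Phi_*(x)$ are both attained in $\{|y|\ge R\}$, where $\Phi=\Phi_*$. They are therefore equal. Finally, $S_t\Phi_*=\min\{S_t\Phi_l,S_t\Phi_r\}$, by exchanging the order of two minima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-shock}]
Set
\begin{equation}\label{TS}
T_S=\max\Big\{T_1,\ \frac{p_l+p_r}{\alpha\delta}\Big\},\qquad D(x,t)=S_t\Phi_l(x)-S_t\Phi_r(x).
\end{equation}
For $t\ge T_S$, estimate \eqref{per-1} gives
\begin{equation}\label{mono}
\p_xD=u_l-u_r\ge\delta-\frac{p_l+p_r}{2\alpha t}\ge\frac\delta2.
\end{equation}
Hence $D(\cdot,t)$ has exactly one zero $X(t)$, is negative to its left, and is positive to its right. By Lemma \ref{Lem-min}, $S_t\Phi$ equals $S_t\Phi_l$ on $x<X(t)$ and $S_t\Phi_r$ on $x>X(t)$. Differentiating in $x$ gives \eqref{glue}. No other point can replace $X(t)$ in \eqref{glue}, since $u_l>u_r$ by \eqref{mono}. If $\Lambda$ is a Lipschitz constant of $D$, then for $t,\tau\ge T_S$,
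\[
\frac\delta2|X(\tau)-X(t)|\le|D(X(\tau),t)|=|D(X(\tau),t)-D(X(\tau),\tau)|\le\Lambda|t-\tau|,
\]
so $X$ is Lipschitz.

Let $m_l$ and $m_r$ be the minimum values of $\Phi_l(y)-\ubl y$ and $\Phi_r(y)-\ubr y$. By \eqref{prim}, the right side of \eqref{shift} is exactly $m_r-m_l$. Since $f(\ubl)-f(\ubr)=\delta s$, subtracting the estimates \eqref{per-2} for $\Phi_l$ and $\Phi_r$ gives
\[
\big|D(x,t)-\delta(x-st-X_\infty)\big|\le\frac{\max\{p_l^2,p_r^2\}}{8\alpha t}.
\]
At $x=X(t)$ we obtain
\begin{equation}\label{X-bound}
|X(t)-st-X_\infty|\le\frac{\max\{p_l^2,p_r^2\}}{8\alpha\delta t},\qquad t\ge T_S.
\end{equation}
Together with \eqref{glue} and \eqref{per-1}, this proves \eqref{rate} for $t\ge T_S$. For $0<t<T_S$ the left side of \eqref{rate} is bounded, so it suffices to enlarge $C$.
\end{proof}

\section{Stability of rarefaction waves and constants}

Now let $\ubl\le\ubr$. Since \eqref{uR} includes the constant solution, one argument covers both remaining theorems.

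\begin{proof}[Proof of Theorems \ref{Thm-rare} and \ref{Thm-const}]
Fix $(x,t)$ with $t>0$, let $(y,v)$ be a minimizing pair for $\Phi$ at $(x,t)$, and put
\[
k=u^R(x,t),\qquad z=x-tf'(k),\qquad g(\eta)=\Pb(\eta)-k\eta.
\]
Since $\ubl\le k\le\ubr$, the function $g$ is convex and nonnegative. Moreover $g(z)=0$, because by \eqref{uR} we have $k=\ubl$ if $z<0$ and $k=\ubr$ if $z>0$.

Take $h=\alpha t(v-k)$. As $z-y=t(f'(v)-f'(k))$ and $f''\ge\alpha$, the point $y+h$ lies between $y$ and $z$. Convexity then gives $g(y+h)\le\max\{g(y),g(z)\}=g(y)$. By \eqref{key} and \eqref{B},
\[
vh-\frac{h^2}{2\alpha t}\le\Phi(y+h)-\Phi(y)\le\Pb(y+h)-\Pb(y)+2B\le kh+2B,
\]
that is, $\frac12\alpha t(v-k)^2\le2B$. Since $u(x,t)=v$ for almost every $x$ by Lemma \ref{Lem-LO}, we conclude that
\begin{equation}\label{rare-bound}
\sup_{x\in\R}|u(x,t)-u^R(x,t)|\le2\sqrt{\frac{B}{\alpha t}},\qquad t>0.
\end{equation}
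This proves both theorems.
\end{proof}

\begin{Rem}
The proofs of Lemma \ref{Lem-min} and of \eqref{rare-bound} use the data only through \eqref{match} and \eqref{B}. Both statements therefore hold for all bounded $w_{0l},w_{0r}$ with bounded primitives, periodic or not.
\end{Rem}

\end{document}
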